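\documentclass[10pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qm}{\mathcal{Q}}
\newcommand{\nb}[1]{\par\vspace{0.3cm}\noindent\textbf{#1}}
\newcommand{\pf}{\par\vspace{0.2cm}\noindent Proof. }
\newcommand{\eop}{\hspace{0.5cm}$\square$\par\vspace{0.2cm}}
\title{Supercharge families and torsion in twisted K-theory for decomposable Dixmier-Douady classes and their sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We couple the supercharge of Harju and Mickelsson to bundles on a circle bundle and obtain all classes in the K-theory of $\T\times M$ twisted by a decomposable class. On an arbitrary finite complex we determine exactly which classes arise. We also solve the extension problem for the groups on $\T\times M$. On a torus, for every decomposable twist $\sigma$, we prove that twisted K-theory is isomorphic to the cohomology of $\sigma\wedge$ on the integral exterior algebra, and we give formulas for its torsion. This is sharp: for every prime $p$ the isomorphism fails at $p$ for a sum of two decomposable classes on $\T^{8p-2}$.

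\vspace{0.3cm}\noindent MSC: 19L50, 19K35, 53C08
\end{abstract}

\section{Introduction}

The K-theory of a space $X$ twisted by $\sigma\in H^3(X,\Z)$ is defined by families of Fredholm operators on a projective Hilbert bundle \cite{Ro}, \cite{AS1}. It is usually hard to write down such families, and hard to find the torsion in the groups. An accessible case is that of a decomposable class $\sigma=\alpha\beta$, where $\alpha\in H^1(X,\Z)$ and $\beta$ is the Chern class of a line bundle $\lambda$; see \cite{RR}, \cite{MMS}. For $X=\T\times M$, with $\alpha$ the generator on the circle and $\lambda$ a bundle on $M$, Harju and Mickelsson \cite{HM} adapted the supercharge of the Wess-Zumino-Witten model \cite{Mi} and attached a twisted class to each vector bundle on $M$. They also derived the exact sequence
\begin{equation}\label{ext}
0\to \frac{K^{j-1}(M)}{(1-\lambda)K^{j-1}(M)}\to K^j(\T\times M,\sigma)\to\{x\in K^j(M):\lambda x=x\}\to 0 .
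\end{equation}
Equivariant and even versions of the construction are given in \cite{H1}, \cite{H2}. These families account for the subgroup on the left of \eqref{ext}, and the extension is not determined there.

When $M$ is a torus, $\beta=\sum_{i=1}^g d_ix_iy_i$ in a suitable basis, with $d_1|d_2|\cdots|d_g$. The groups are then those of a Heisenberg nilmanifold, and their ranks were found by Lee and Packer \cite{LP}. For $d_1=\dots=d_g=1$, Aslaksen, Lee and Packer \cite{ALP} computed the torsion by comparing multiplication by $e^\beta-1$ with multiplication by $\beta$; see also \cite{FM}. The comparison for $d_1=\dots=d_g$ is treated by Han, Hekmati, Kato and Mathai \cite{HHKM}. In this article the $d_i$ are arbitrary, and we also go beyond decomposable twists.

In Section 2 we couple the supercharge to bundles on the circle bundle $P$ associated to $\lambda$. In the Fock space this means that the coupling may involve the shift operator. Section 3 shows that on any finite complex the resulting classes are exactly those fixed by tensoring with $\lambda$. On $\T\times M$ we get every class, in both degrees, and the same holds on $\T^r\times M$ for a sum of $r$ decomposable classes. That these groups are isomorphic to the K-theory of a torus bundle is known from T-duality \cite{RR}, \cite{BEM}; what we add is the realization by supercharges. In Section 4 the extension \eqref{ext} is determined from the action of $\lambda$ on K-theory with finite coefficients.

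The last two sections contain the computations for tori. Let $H^j_\sigma$, $j\in\Z_2$, be the cohomology of multiplication by $\sigma$ on $H^*(\T^n,\Z)$. In Section 5 we prove that
\begin{equation}\label{iso}
K^j(\T^n,\sigma)\simeq H^j_\sigma
\end{equation}
for every decomposable $\sigma$. For arbitrary $d_i$ we give a closed formula for the order of the torsion subgroup, and for its cyclic factors at all primes $p>g/2$. At smaller primes we obtain the cyclic factors in closed form only under a divisibility condition on the $d_i$.

It is natural to expect \eqref{iso} for all twists on a torus. Section 6 shows that this is false. The isomorphism holds at a prime $p$ for all $\sigma$ if $n<2p-2$, but for every $p$ it fails at $p$ for a sum of two decomposable classes on $\T^{8p-2}$. Thus the number of summands allowed in Section 5 is optimal, and the dimension of the counterexample has the right order of growth in $p$.

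\nb{Conventions.} The spaces $X$ and $M$ are finite CW complexes, for instance compact smooth manifolds. We write $\Z_n=\Z/n\Z$, $K^*=K^0\oplus K^1$, and $G_{(p)}$ for the localization of $G$ at $p$. Twisted K-theory is identified with the K-theory of the algebra of continuous sections of the associated bundle of compact operators \cite{Ro}, \cite{AS1}. The groups for $\sigma$ and $-\sigma$ are isomorphic, and we do not keep track of this sign. For Kasparov theory we follow \cite{Bl}.

\section{The coupled supercharge}

\nb{2.1.} We recall the operators of \cite[Sections 3 and 4]{HM}. The fermionic Fock space $\mathcal F=\bigoplus_k\mathcal F^{(k)}$ carries currents $e_n$, $n\in\Z$, where $e_0$ is the charge, and a unitary shift $S$. The shift commutes with $e_n$ for $n\neq0$, and $Se_0S^{-1}=e_0-1$. The Clifford generators $\psi_n$ act on the spinor module $\mathcal H_s$. The powers of $S$ identify $\mathcal F\otimes\mathcal H_s$ with $\ell^2(\Z)\otimes\mathcal W$, where $\mathcal W=\mathcal F^{(0)}\otimes\mathcal H_s$. The supercharge then reads
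\[
Q_y=(e_0+y)\otimes\psi_0+1\otimes Q',\qquad Q'=\sum_{n\ne0}\psi_ne_{-n},\qquad y\in\mathbb R .
\]
Here $\psi_0^2=1$ and $\psi_0Q'=-Q'\psi_0$. The self-adjoint operator $Q'$ has compact resolvent. Its kernel is spanned by the vacuum $\Omega$, and $\psi_0\Omega=\Omega$.

\nb{2.2.} Let $u:X\to\T$ represent $\alpha$ and put $\tilde X=\{(x,y)\in X\times\mathbb R:u(x)=e^{2\pi iy}\}$. Give $\lambda$ a Hermitian metric and let $\pi:P\to X$ be the unit circle bundle of $\lambda^*$. Fourier expansion gives $L^2(P_x)=\bigoplus_k\lambda_x^{\otimes k}$. Thus $L^2(P_x)\otimes\mathcal W$ is the space of 2.1 with its charge $k$ sector tensored by $\lambda_x^{\otimes k}$, and $e_0$ generates the rotations of $P_x$. A unit vector $v\in\lambda_x$ is a function on $P_x$, and multiplication by $v$ is the shift, denoted $S_v$.

Let $B$ be the algebra of continuous sections $b(x,y)\in\mathcal K(L^2(P_x))$ over $\tilde X$ such that
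\begin{equation}\label{eq}
b(x,y-1)=S_v\,b(x,y)\,S_v^{-1}.
\end{equation}
The condition does not depend on $v$. Put $A=B\otimes\mathcal K(\mathcal W)$. For $X=\T\times M$ this is the algebra of the projective Fock bundle of \cite{HM}, and in general it is the pullback of that algebra along $(u,\mathrm{id}):X\to\T\times X$. Its Dixmier-Douady class is $\sigma=\alpha\beta$, so $K_j(A)=K_j(B)=K^j(X,\sigma)$. The families $Q$ and $D=e_0+y$ satisfy \eqref{eq}, and so does multiplication by any $f\in C(P)$.

\nb{Proposition.} \textit{The family $Q$ defines a class $[Q]\in KK^1(C(P),A)=KK^1(C(P),B)$. It is equal to the class of $D$ on the module $B$.}

\pf In a local trivialization $Q$ is a fixed operator with compact resolvent plus $y\psi_0$. Hence it is regular and its resolvent lies in $A$. If $f$ is a finite Fourier sum along the fibres, then $[Q,f]=[e_0,f]\otimes\psi_0$ is bounded. Therefore $F=Q(1+Q^2)^{-1/2}$ defines a Kasparov module.

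Split $\mathcal W=\mathbb C\Omega\oplus\Omega^\perp$. On the first summand $Q=D$. On the second, $G=\mathrm{sign}(Q')$ is a symmetry commuting with $C(P)$, so it defines a degenerate module. Since $Q^2=D^2+Q'^2$, we have $FG+GF=2|Q'|(1+Q^2)^{-1/2}\geq0$. By the Connes-Skandalis lemma \cite[17.2.7]{Bl}, $F$ and $G$ are operator homotopic on this summand. \eop

\nb{2.3.} The product with $[Q]$ is a homomorphism $\Qm:K^j(P)\to K^{j+1}(X,\sigma)$, given by the usual formulas for the index pairing. Let a vector bundle $E$ on $P$ be the range of a projection $\Pi\in M_N(C(P))$, chosen continuously differentiable along the fibres. Then $\Qm[E]$ is represented by the self-adjoint family
\[
Q^E_{x,y}=\Pi Q_y\Pi=(\Pi e_0\Pi+y)\otimes\psi_0+1\otimes Q'\qquad\text{on } L^2(P_x,E)\otimes\mathcal W .
\]
A difference $[E]-[E']$ is represented by $Q^E\oplus(-Q^{E'})$. For a unitary $w\in M_N(C(P))$ the class $\Qm[w]$ is, up to sign, that of the Fredholm family $\frac12(1+F)w+\frac12(1-F)$.

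In the Fock space $\Pi$ and $w$ are Fourier series in the shift operator. The families of \cite{HM} are those with $E=\pi^*\xi$ for a bundle $\xi$ on $M$, so that $\Pi$ does not involve the shift.

\section{The classes realized by supercharges}

\nb{3.1.} We first allow any $X$ and any decomposable twist.

\nb{Theorem.} \textit{The image of $\Qm:K^j(P)\to K^{j+1}(X,\sigma)$ is $\{a\in K^{j+1}(X,\sigma):\lambda a=a\}$.}

\pf The invertible $B$-bimodule $\mathcal E=B\otimes_{C(X)}\Gamma(\lambda)$ has Pimsner algebra $\mathcal O=B\otimes_{C(X)}C(P)$. Pimsner's theorem (\cite{Pi}, see \cite[Theorem 2.7]{AKL}) gives an exact sequence
\[
K_j(\mathcal O)\xrightarrow{\ \partial\ }K_{j+1}(B)\xrightarrow{1-\lambda}K_{j+1}(B),
\]
where $\partial$ is the product with the class of the number operator $N$ on $\mathcal E_\infty=\bigoplus_{k\in\Z}\mathcal E^{\otimes k}$. Elements of $\mathcal E_\infty$ are functions of $q\in P$ with values in the fibres of $B$, and $N$ generates the rotations of $q$. It suffices to identify $\partial$ with $\Qm$ under a Morita equivalence.

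For $q\in P_x$ let $q^*\in\lambda_x$ be the dual unit vector. Let $\mathcal M$ consist of the continuous sections $m(q,y)\in L^2(P_x)^*$ with
\[
m(q,y-1)=m(q,y)S_{q^*}^{-1}.
\]
With the inner products $m_1m_2^*$ and $m_1^*m_2$ it is an equivalence bimodule between $C(P)$ and $\mathcal O$. For $m\in\mathcal M$ and $\zeta\in\mathcal E_\infty$, regard the function $q\mapsto m(q,y)\zeta(q,y)$ as an operator $T_m\zeta$ on $L^2(P_x)$. Since $S_{q^*}^{-1}=v(q)S_v^{-1}$, this operator satisfies \eqref{eq}. We obtain an isomorphism $\mathcal M\otimes_{\mathcal O}\mathcal E_\infty\simeq B$ which respects the action of $C(P)$.

If $m$ is smooth along the fibres of $P$, then $Dm$, with $D$ acting in the variable $q$, again lies in $\mathcal M$. By the Leibniz rule $DT_m-T_mN=T_{Dm}$, which is bounded and adjointable. This is the connection condition in Kucerovsky's criterion for an unbounded Kasparov product \cite{Ku}. The other two conditions are empty because the operator on $\mathcal M$ is zero. Hence $[\mathcal M]\otimes[N]=[D]$, and Proposition 2.2 completes the proof. \eop

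The invariance condition can be a true restriction. If $u$ is constant and $\beta\ne0$, the unit of $K^0(X)$ does not satisfy it. On a product there is no restriction, as we show next.

\nb{3.2.} Let $\lambda_1,\dots,\lambda_r$ be line bundles on $M$ with Chern classes $\beta_t$. Let $\alpha_t$ be the standard generators of $H^1(\T^r,\Z)$ and put $\sigma=\sum_t\alpha_t\beta_t$. From now on $P_t$ denotes the circle bundle of $\lambda_t^*$ over $M$, and $P=P_1\times_M\dots\times_MP_r$.

For each $t$, Section 2 gives an algebra $A_t$ over $\T\times M$ and a $C(M)$-linear class $[Q^{(t)}]\in KK^1_M(C(P_t),A_t)$. The tensor product of the $A_t$ over $C(M)$ has Dixmier-Douady class $\sigma$. The external product of the classes is represented by
\[
Q=\sum_{t=1}^r\gamma_t\otimes Q^{(t)},
\]
where the $\gamma_t$ generate an irreducible Clifford module, graded if $r$ is even. Its compression $Q^E$ is defined as in 2.3, and a class in $K^1(P)$ can be treated as a bundle on $P\times\T$.

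\nb{Theorem.} \textit{The supercharge defines isomorphisms $\Qm:K^j(P)\to K^{j+r}(\T^r\times M,\sigma)$, $j\in\Z_2$. In particular, every twisted class on $\T^r\times M$ is realized by coupled supercharges.}

\pf A $KK_M$-class between separable nuclear continuous $C(M)$-algebras, with $M$ compact metrizable of finite dimension, is invertible if it is invertible in every fibre \cite[Theorem 1.1]{Da}. After a suspension this also applies to odd classes. External products of invertible classes are invertible, so we may assume that $r=1$ and that $M$ is a point.

Then $P=\T$ and $B\simeq C(\T)\otimes\mathcal K$. The group $K_1(B)=\Z$ is detected by the spectral flow over $0\le y\le1$, and $K_0(B)=\Z$ by the index at one point. The unit of $C(\T)$ is sent to the family $e_0+y$, whose spectral flow is $1$. The generator $S$ of $K^1(\T)$ is sent to the unilateral shift, whose index is $-1$. So $[D]$ induces an isomorphism in K-theory, and it is invertible by the universal coefficient theorem. \eop

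For $r=1$ the families of \cite{HM} generate $\Qm\pi^*K^0(M)$. By the Gysin sequence of $P$, the quotient of $K^1(\T\times M,\sigma)$ by this subgroup is $\{x\in K^1(M):\lambda x=x\}$. For example, if $M=\T^2$ and $\lambda$ has degree $k\neq0$, those families give a subgroup $\Z\oplus\Z_k$ of $K^1(\T^3,\sigma)\simeq\Z^3\oplus\Z_k$.

\section{The extension problem}

\nb{4.1.} Denote the left and right groups of \eqref{ext} by $C$ and $C'$. Suppose that $x\in C'$ and $nx=0$. Choose $\tilde x\in K^{j-1}(M;\Z_n)$ whose Bockstein is $x$. The Bockstein of $(1-\lambda)\tilde x$ vanishes, so $(1-\lambda)\tilde x$ is the reduction of some $a\in K^{j-1}(M)$. The class $\epsilon_n(x)$ of $a$ in $C/nC$ is independent of the choices.

Write $C'=\Z^s\oplus\bigoplus_i\Z_{n_i}x_i$, and let $a_i\in C$ represent $\epsilon_{n_i}(x_i)$.

\nb{Theorem.} \textit{With generators $\hat x_i$ lifting the $x_i$,}
\[
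K^j(\T\times M,\sigma)\simeq\Z^s\oplus\Big(C\oplus\bigoplus_i\Z\hat x_i\Big)\Big/\big(n_i\hat x_i=\pm a_i\big).
\]
\textit{The sequence \eqref{ext} splits if and only if all $\epsilon_{n_i}(x_i)$ vanish.}

\pf It is enough to show that $x$ has a lift $\hat x$ with $n\hat x\equiv\pm\epsilon_n(x)$ modulo $nC$. We use the standard Toda bracket argument. Let $Y$ be the space of Fredholm families on $M$, so that $\pi_k(Y)=K^{-k}(M)$, and let $L:Y\to Y$ represent $1-\lambda$. A twisted family on $\T\times M$ is a path from some $f\in Y$ to $\lambda\otimes f$. So these families form the homotopy fibre of $L$, and \eqref{ext} comes from its homotopy sequence.

Represent $x$ by a map $S^k\to Y$ with $k\geq3$, and let $\nu:S^k\to S^k$ have degree $n$. A null-homotopy $h$ of $Lx$ defines a lift $\hat x=(x,h)$. A null-homotopy $h'$ of $x\nu$ defines a map $\tilde x=(x,h')$ on the Moore space $S^k\cup_\nu e^{k+1}$. The two null-homotopies $h\nu$ and $Lh'$ of $Lx\nu$ glue to an element $a\in\pi_{k+1}(Y)$. Deforming $n\hat x=(x\nu,h\nu)$ along $h'$ shows that it is the image of $\pm a$. Deforming $L\tilde x=(Lx,Lh')$ along $h$ shows that it is the reduction of $\pm a$. \eop

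\nb{4.2.} Let $M=S^3/\Z_n$ and let $\lambda$ be the flat bundle of the standard character. Then $K^1(M)=\Z$ and $K^0(M)=\Z\oplus\Z_n$, with the torsion generated by $1-\lambda$. The space $P=(S^3\times\T)/\Z_n$ fibres over a circle with monodromy in the connected group $U(2)$, so $P\simeq S^3\times\T$. By Theorem 3.2, the sequence \eqref{ext} for $j=0$ is
\[
0\to\Z\to\Z^2\to\Z\oplus\Z_n\to0 .
\]
Torsion in the quotient alone can therefore prevent a splitting; compare the remark after Theorem 4.2 of \cite{HM}.

\section{Decomposable twists on tori}

\nb{5.1.} Let $\sigma=\alpha\beta$ be a decomposable class on a torus. We may move a scalar from $\alpha$ to $\beta$, change the basis, and discard the terms of $\beta$ containing $\alpha$. The torus is then $\T\times M$ with $M=\T^m$, the class $\alpha$ is the generator on $\T$, and
\[
\beta=\sum_{i=1}^gd_iz_i,\qquad z_i=x_iy_i,\qquad 0<d_1|d_2|\cdots|d_g ,
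\]
where the $x_i,y_i$ are part of a basis of $H^1(M,\Z)$. The Chern character identifies the ring $K^*(M)$ with the exterior algebra $\Lambda=H^*(M,\Z)$, and $\lambda$ with $e^\beta=\prod_i(1+d_iz_i)$.

\nb{Theorem.} \textit{For every decomposable class $\sigma$ on $\T^n$ we have $K^j(\T^n,\sigma)\simeq H^j_\sigma$, $j\in\Z_2$.}

\pf Define a ring endomorphism $\Phi$ of $\Lambda$ by
\[
\Phi(x_i)=x_i\prod_{l<i}(1+d_lz_l),
\]
fixing the other generators. It is well defined because the images of the generators are odd. It preserves parity, and it is bijective because $\Phi-1$ raises the degree. The sum
\[
\Phi(\beta)=\sum_id_iz_i\prod_{l<i}(1+d_lz_l)
\]
telescopes to $e^\beta-1$. Hence multiplication by $\beta$ is conjugate to multiplication by $\lambda-1$. The kernel is free, so \eqref{ext} splits. Therefore $K^j(\T\times M,\sigma)$ is the sum of the kernel of $\beta$ in parity $j$ and its cokernel in parity $j-1$. This sum is $H^j_\sigma$. \eop

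Substitutions of this kind are used to compare Jordan blocks for different formal group laws \cite{Mc}. By the two Gysin sequences, the proof also shows that the K-theory of every principal circle bundle over a torus is isomorphic to its integral cohomology.

\nb{5.2.} A \emph{path} of length $\ell$ is a sequence of integers $h=(h_0,\dots,h_\ell)$ with steps $\pm1$, such that $h_0=1$, $h_\ell=0$ and $h_s>0$ for $s<\ell$. For such a path and a subset $I=\{i_1<\dots<i_\ell\}$ of $\{1,\dots,g\}$ put
\[
c(I,h)=\prod_{s=1}^\ell\big(h_{s-1}d_{i_s}\big)^{h_{s-1}-h_s},\qquad \mu(I)=2^{m-\ell-i_\ell}.
\]
Products and sums below run over all pairs $(I,h)$ with $|I|$ equal to the length of $h$.

\nb{Theorem.} \textit{Let $G$ be the torsion subgroup of $K^*(\T\times\T^m,\sigma)$.}

\textit{(a) For all $d_i$, the order of $G$ is $\prod c(I,h)^{\mu(I)}$.}

\textit{(b) Let $p$ be a prime such that every positive integer at most $g/2$ divides every $d_{i+1}/d_i$ in $\Z_{(p)}$. This always holds for $p>g/2$. Then}
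\[
G_{(p)}\simeq\bigoplus\big(\Z_{(p)}/c(I,h)\Z_{(p)}\big)^{\oplus\mu(I)} .
\]

\pf By 5.1, $G$ is the torsion in the cokernel of $\beta$ on $\Lambda$. For $J\subset\{1,\dots,g\}$ let $R_J=\Z[z_i:i\in J]/(z_i^2)$. Sort the monomials of $\Lambda$ by the set of $i$ for which exactly one of $x_i,y_i$ occurs, and call its complement $J$. This exhibits $\Lambda$ as a sum of $2^{m-g-|J|}$ copies of each $R_J$, on which $\beta$ acts as $\sum_{i\in J}d_iz_i$.

We prove the statements for $R=R_{\{1,\dots,g\}}$, with $I$ restricted to the initial segments $\{1,\dots,\ell\}$ and with multiplicity $2^{g-\ell}$. This suffices. Indeed, each subchain $(d_i)_{i\in J}$ inherits the hypotheses. A given $I$ is an initial segment of $2^{g-i_\ell}$ sets $J$, and each of them contributes $2^{m-g-|J|}2^{|J|-\ell}$ copies, for a total of $\mu(I)$.

(b) Let $b_i=\sum_{l\geq i}d_lz_l$ act on $R_{\{i,\dots,g\}}$, and write $b=b_{i+1}$. With respect to $1,z_i$ we have, for $k\geq1$,
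\[
b_i^k=\begin{pmatrix}b^k&0\\kd_ib^{k-1}&b^k\end{pmatrix}.
\]
Suppose that $\tau=b/(kd_i)$ is $p$-integral. Subtracting $\tau$ times the second row from the first, and $\tau$ times the first column from the second, gives an equivalence of matrices over $\Z_{(p)}$
\begin{equation}\label{step}
b_i^k\ \sim\ (kd_i)\,b^{k-1}\ \oplus\ (kd_i)^{-1}b^{k+1}.
\end{equation}
It also holds if $b^k=0$. Apply it repeatedly, starting from $b_1$ and stopping on a summand when its exponent reaches zero. At stage $i$ the exponent satisfies $k\le i$. If $k\le g/2$, then $\tau$ is $p$-integral by hypothesis. If $k>g/2$, then $k>g-i$ and $b^k=0$. So \eqref{step} always applies.

Each path of length $\ell\le g$ ends in the scalar $c(\{1,\dots,\ell\},h)$ on a module of rank $2^{g-\ell}$. Each walk that stays positive for all $g$ steps ends in a zero block of size one. This proves (b).

(a) Call $T\subset\{1,\dots,g\}$ a \emph{ballot set} if the walk from $1$ which steps down at the elements of $T$, and up elsewhere, stays positive. Over $\mathbb Q$ the step \eqref{step} is always valid, so the corank of $\beta$ on $R$ is the number of ballot sets. We use the basis $z_T=\prod_{i\in T}z_i$ and its dual basis $z_T^*$.

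For a ballot set $T$ there is an injection $\iota$ from $T$ to its complement with $\iota(i)<i$. Consider the integral functional
\[
\varphi_T=\bigotimes_{i\in T}\Big(z_i^*-\frac{d_i}{d_{\iota(i)}}z_{\iota(i)}^*\Big),
\]
tensored with the constant term in the remaining variables. It is a weighted form of a Specht polynomial. Each factor vanishes on the multiples of its own part of $\beta$, so $\varphi_T\circ\beta=0$. Hence row $T$ of the matrix of $\beta$ is an integral combination of rows indexed by sets with a smaller sum of elements. By induction, the rows indexed by non-ballot sets generate all rows over $\Z$.

The matrix satisfies $\beta_{T,T'}=\beta_{T'^c,T^c}$, so the columns indexed by complements of non-ballot sets generate all columns. These rows and columns form a square submatrix whose size is the rank of $\beta$. Therefore the order of the torsion is the absolute value of its determinant.

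The nonzero entries are $\beta_{T,T'}=\prod_{i\in T}d_i/\prod_{i\in T'}d_i$. So this determinant is a constant times a Laurent monomial in the $d_i$, and the same is true of the product in (a). By (b) the two agree whenever $g!$ divides all $d_{i+1}/d_i$. Hence they agree identically. \eop

For $g\le3$ the hypothesis of (b) holds at every prime. For example, when $m=6$ and $g=3$,
\[
G\simeq\Z_{d_1}^{\oplus16}\oplus\Z_{d_2}^{\oplus8}\oplus\Z_{d_3}^{\oplus4}\oplus\Z_{2d_2d_3/d_1}.
\]
When all $d_i$ are equal, the matrices on $R$ are multiples of the inclusion matrices of subsets, and their diagonal form at all primes is due to Wilson \cite{Wi}.

\section{Sums of decomposable classes on tori}

\nb{6.1.} Every twist on a torus is a sum of decomposable classes. At large primes \eqref{iso} holds for all of them, by a variant of the classical argument with Adams operations.

\nb{Proposition.} \textit{If $n<2p-2$, then $K^j(\T^n,\sigma)_{(p)}\simeq(H^j_\sigma)_{(p)}$ for every $\sigma\in H^3(\T^n,\Z)$.}

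\pf We use two facts from \cite{AS2}. In the twisted Atiyah-Hirzebruch spectral sequence the third differential is $Sq^3_{\Z}-\sigma$. There are natural Adams operations $\Psi^k$ from the $\sigma$-twisted to the $k\sigma$-twisted theory, which are the usual ones when the twist is trivialized. On a torus $Sq^3_\Z=0$, so the $E_4$ term is $H_\sigma$.

Localize at $p$ and work in negative total degrees. Let $a>0$ be a primitive root modulo $p$ and let $f$ be multiplication by $a$ on $\T^n$. Then $f^*\sigma=a^3\sigma$, and $f^*$ is an isomorphism of spectral sequences from $E_2$ on. So $\Theta=(f^*)^{-1}\Psi^{a^3}$ acts on the spectral sequence and on its filtered limit. On $E_2^{s,-2t}$ it is multiplication by $a^{3t-s}$.

The differential $d_{2i+1}$ changes this scalar by the factor $a^{i-1}$. If $i\geq2$ and $2i+1\le n$, then $a^{i-1}-1$ is a unit, so the differential vanishes. In a fixed total degree the exponents of $a$ are distinct and differ by at most $n/2<p-1$. The scalars are therefore distinct modulo $p$, and the eigenspaces of $\Theta$ split the filtration. \eop

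\nb{6.2.} Fix any prime $p$ and put $g=2p-1$. Choose integers $a,b$ such that $\theta^2-a\theta-b$ is irreducible modulo $p$. On $M=\T^{4g}$ take a basis $x_i,x_i',y_i,y_i'$ of $H^1(M,\Z)$, $1\le i\le g$, and set
\begin{equation}\label{forms}
\beta_1=\sum_i(x_iy_i+b\,x_i'y_i'),\qquad \beta_2=\sum_i(x_iy_i'+x_i'y_i+a\,x_i'y_i').
\end{equation}
The exponential of an integral two form is integral. In $\bar\Lambda=H^*(M,\Z_p)$ consider the annihilators
\[
J=\mathrm{Ann}(\beta_1,\beta_2),\qquad J'=\mathrm{Ann}(e^{\beta_1}-1,\,e^{\beta_2}-1).
\]

\nb{Proposition.} $\dim J'<\dim J$.

\pf We may extend the scalars to the field $\mathbb F$ with $p^2$ elements. Taking terms of lowest degree embeds the associated graded space of $J'$ in $J$. It is enough to find a homogeneous $v\in J$ which is not the lowest term of an element of $J'$.

Let $\theta,\bar\theta\in\mathbb F$ be the two roots. Put $U_i=x_i+\theta x_i'$ and $V_i=y_i+\theta y_i'$, and define $\bar U_i,\bar V_i$ in the same way with $\bar\theta$. These elements form a basis in degree one. Write $Z_i=U_iV_i$ and $\bar Z_i=\bar U_i\bar V_i$. Then
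\[
\omega=\sum_iZ_i=\beta_1+\theta\beta_2,\qquad\bar\omega=\sum_i\bar Z_i=\beta_1+\bar\theta\beta_2 .
\]
Solving these equations gives $\beta_t=c_t\omega+\bar c_t\bar\omega$ with $c_2=(\theta-\bar\theta)^{-1}$ and $c_1=-\bar\theta c_2$. Since $c_1/c_2$ is not in the prime field,
\begin{equation}\label{det}
c_1c_2^p-c_2c_1^p\neq0 .
\end{equation}
The exponential of a sum of products of one forms $\xi_i\eta_i$ is $\prod_i(1+\xi_i\eta_i)$. This is a polynomial identity with integer coefficients, so it holds over $\mathbb F$, and
\[
e^{\beta_t}=\prod_i(1+c_tZ_i)\prod_i(1+\bar c_t\bar Z_i).
\]

Let $\omega_k$ be the $k$-th elementary symmetric function of the $Z_i$, so that $\omega_k\omega_l=\binom{k+l}{k}\omega_{k+l}$. Take
\[
v=\omega_{p-1}\bar U_1\cdots\bar U_g .
\]
Then $\omega v=0$ because $\omega\,\omega_{p-1}=p\,\omega_p$, and $\bar\omega v=0$ because $\bar U_i^2=0$. So $v\in J$. Suppose that $v$ is the lowest term of some $\hat v\in J'$.

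Let $R$ be the subalgebra generated by the $Z_i$. The subspace $R\,\bar U_1\cdots\bar U_g$ and the span of all the other monomials in $U_i,V_i,\bar U_i,\bar V_i$ are both stable under all $Z_i$ and $\bar Z_i$, and the $\bar Z_i$ annihilate the former. The component of $\hat v$ in that subspace therefore gives an element $\rho\in R$, with lowest term $\omega_{p-1}$, which is annihilated by
\[
f_t=\sum_{k\geq1}c_t^k\omega_k,\qquad t=1,2 .
\]

The span of $1,\omega_1,\dots,\omega_{2p-1}$ is a local algebra; let $\mathfrak m$ be its maximal ideal. For $2\le k\le 2p-1$ and $k\ne p$ we have $\omega_k=k^{-1}\omega_1\omega_{k-1}\in\mathfrak m^2$. Hence $\omega_1$ and $\omega_p$ span $\mathfrak m/\mathfrak m^2$, and
\[
f_t\equiv c_t\omega_1+c_t^p\omega_p\pmod{\mathfrak m^2}.
\]
By \eqref{det} and Nakayama's lemma, $f_1$ and $f_2$ generate $\mathfrak m$. It follows that $\omega_p\rho=0$. But the term of lowest degree in $\omega_p\rho$ is $\binom{2p-1}{p}\omega_{2p-1}=Z_1\cdots Z_g\neq0$, a contradiction. \eop

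\nb{6.3.} For a finitely generated abelian group $G$ put
\[
\nu_p(G)=\dim(G/pG)+\dim\{x\in G:px=0\}.
\]
This number depends only on $G_{(p)}$.

\nb{Theorem.} \textit{Let $p$ be any prime and let $\sigma=\alpha_1\beta_1+\alpha_2\beta_2$ be the class on $\T^{8p-2}=\T^2\times M$ defined by \eqref{forms}. Then}
\[
\nu_p\big(K^*(\T^{8p-2},\sigma)\big)<\nu_p(H^*_\sigma).
\]
\textit{In particular, the two groups are not isomorphic, even after localization at $p$.}

\pf For even elements $w_1,w_2\in\bar\Lambda$ consider the Koszul complex $\bar\Lambda\to\bar\Lambda^{\oplus2}\to\bar\Lambda$. Its cohomology at the two ends is $\mathrm{Ann}(w_1,w_2)$ and $\bar\Lambda/(w_1,w_2)$, and these are dual under the Poincar\'e pairing. The Euler characteristic is zero. So the total cohomology has dimension $4\dim\mathrm{Ann}(w_1,w_2)$.

The complex $(H^*(\T^2\times M,\Z_p),\sigma\wedge)$ is the Koszul complex of $\beta_1,\beta_2$. By the universal coefficient theorem, $\nu_p(H^*_\sigma)=4\dim J$.

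Now filter $\T^2\times M$ by the skeleta of $\T^2$. The twist is trivial on the fibre $M$, so there is a spectral sequence
\[
H^*\big(\T^2;K^*(M;\Z_p)\big)\Longrightarrow K^*(\T^2\times M,\sigma;\Z_p).
\]
The coefficient system has fibre $\bar\Lambda$. The restriction of $\sigma$ over the $t$-th circle is $\alpha_t\beta_t$, so the monodromy there is multiplication by $\lambda_t^{\pm1}=e^{\pm\beta_t}$, as in \eqref{ext}. The left side is thus the Koszul cohomology of $e^{\pm\beta_1}-1$ and $e^{\pm\beta_2}-1$. The signs do not affect the ideal they generate, so it has dimension $4\dim J'$. The right side has order $p^{\nu}$, where $\nu=\nu_p(K^*(\T^2\times M,\sigma))$. Hence $\nu\le4\dim J'$, and Proposition 6.2 gives the inequality. \eop

For $p=2$ one may take $a=b=1$, which gives the twist
\[
\sigma=\alpha_1\sum_{i=1}^3(x_iy_i+x_i'y_i')+\alpha_2\sum_{i=1}^3(x_iy_i'+x_i'y_i+x_i'y_i')
\]
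on $\T^{14}$. On a product of $k$ copies of the example for any $p$, both Koszul complexes are replaced by their $k$-th tensor powers. The ratio $\nu_p(K^*)/\nu_p(H^*_\sigma)$ is then at most $(\dim J'/\dim J)^k$, so it can be arbitrarily small.

\nb{6.4.} The least dimension of a torus on which \eqref{iso} fails at $p$ lies between $2p-2$ and $8p-2$. We have not determined its exact value.

The groups $H_\sigma$ also occur as the cup homology of a three-manifold. The analogue of \eqref{iso} for the Floer homology $HF^\infty$ is Conjecture 2 of \cite{FM}; see \cite{LM} and, for coefficients in $\Z_2$, \cite{Li}. We prove nothing about Floer homology here, but the forms \eqref{forms} are natural test cases for it.

\end{document}
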